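# Electric car routing with negative cycles in Õ(mn) time and in truly subcubic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** An electric car with a bounded battery travels in a directed graph with $n$ vertices, $m$ arcs and arbitrary real energy costs. The best known algorithms for optimal routes between all pairs take $\tilde O(mn^2)$ time, or $\tilde O(n^{3.5})$ time with randomization. We give a deterministic $\tilde O(mn)$ algorithm. Up to a logarithm, this is the best bound previously known for a single source. We also give a subcubic reduction to the min-plus product, which yields a deterministic $O(n^{2.9965})$ algorithm. The latter bound extends to minimum-cost plans with priced charging stations. This answers a question of Dorfman, Kaplan, Tarjan, Thorup and Zwick, who asked for $\tilde O(n^3)$. They also asked whether all-pairs minimum-cost plans can be found in $\tilde O(mn)$ time. We give a conditional negative answer.

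## 1. Introduction

A road network is a directed graph with $n$ vertices, $m\ge n$ arcs and real costs $c(uv)$. A car with charge $b\in[0,B]$ may traverse $uv$ if $b\ge c(uv)$, and it arrives with charge $\min\{b-c(uv),B\}$. Negative cycles are allowed. Three quantities are of interest.

- $\alpha_a(s,t)$ is the largest charge with which the car can reach $t$ from $s$, given initial charge $a$.
- $\beta_b(s,t)$ is the least initial charge at $s$ that suffices to reach $t$ with charge at least $b$.
- $\rho(s,t)$ is the least cost of travelling from $s$ to $t$, starting empty, when each *station* $w$ sells energy at a unit price $\pi(w)\ge0$.

Infeasible values are $-\infty$ for $\alpha$ and $+\infty$ for $\beta$ and $\rho$.

### Previous results

Without negative cycles, an adaptation of Johnson's algorithm [6] computes $\alpha$ and $\beta$ for all pairs in $O(mn+n^2\log n)$ time; see [2]. With negative cycles there is no potential function, and optimal routes need not be simple.

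Dorfman, Kaplan, Tarjan and Zwick [2] solved the general single-source problem in $O(mn+n^2\log n)$ time. This gives $O(mn^2+n^3\log n)$ for all pairs. Dorfman, Kaplan, Tarjan, Thorup and Zwick [1] reduced $\rho$ to $\alpha$, $\beta$ and ordinary all-pairs shortest paths (APSP). They asked whether all-pairs $\rho$ can be computed in $\tilde O(n^3)$ time with negative cycles, and whether $\tilde O(mn)$ is possible in sparse graphs. They later obtained a randomized $\tilde O(n^{3.5})$ algorithm for all three quantities [3].

Alman and Vassilevska Williams [4] recently showed that APSP is truly subcubic. Barouch Essayag and Zabokritskiy [5, Theorem 1.1] compute the min-plus product of two real $n\times n$ matrices deterministically in $O(n^{2.9929729})$ time. These results do not speed up the reduction of [1], whose bottleneck is $\alpha$ and $\beta$.

### New results

**Theorem 1.** A road network can be preprocessed deterministically in $O(mn\log n+n^2\log^2n)$ time into a structure of size $O(n^2)$. Given any $s$ and any $a\in[0,B]$, the structure returns $\alpha_a(s,t)$ for all $t$ in $O(m\log n)$ time. Consequently, all-pairs $\alpha_a$ and $\beta_b$ take $O(mn\log n+n^2\log^2n)$ time.

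**Theorem 2.** Suppose the $n\times n$ min-plus product takes $O(n^\tau)$ time, where $2\le\tau\le3$. Then all-pairs $\alpha_a$ and $\beta_b$ take $\tilde O(n^{(3+\tau)/2})$ time. The reduction is deterministic. With [5], the bound is $O(n^{2.9965})$.

**Corollary 3.** All-pairs $\rho$ takes $\tilde O(n^{(3+\tau)/2})$ time, with or without a bound on the number of charging stops. Without fast matrix multiplication it takes $O(n^3\log n)$ time. Single-source $\rho$, with no bound on the stops, takes $\tilde O(mn)$ time.

**Theorem 4.** Minimum-weight 5-clique on $N$ vertices reduces in $O(N^4)$ time to one instance of all-pairs $\rho$ with $O(N^2)$ vertices and arcs. The instance is acyclic, its arc costs are nonnegative, and all its stations have price 1.

APSP is the special case of $\alpha$ with a large battery and nonnegative costs. Theorem 2 therefore shows that the two problems are equivalent under subcubic reductions. To our knowledge, no truly subcubic bound was known even for one pair with negative cycles, or for all pairs without them.

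We use unit-cost addition, subtraction and comparison of reals. Corollary 3 also multiplies by prices. We compute optimal values and do not discuss compressed representations of the routes, which can be exponentially long.

### Approach

The graph of states (vertex, charge) is infinite, but only $2n$ states have an empty or a full battery. We sort the strongly connected components of these states topologically, using $O(n\log n)$ runs of Dijkstra's algorithm (Section 3).

Between two consecutive components, the state graph behaves like an ordinary graph with no negative cycle. Gluing together the potentials of these ordinary graphs gives a potential on *states*. It plays the role of Johnson's potential (Section 4).

For Theorem 2, we use min-plus products to shortcut every walk through its highest point. The sorting algorithm can then run for many steps on a sparse graph (Section 5).

## 2. Gate systems

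We first separate the two battery constraints. A *gate system* $G$ is a directed graph whose vertex set $V$ is partitioned into *floors* $Z$ and *caps* $C$. Arcs have real *gains* $g(u,v)$. Loops are allowed, and $g(u,v)=-\infty$ for a missing arc. The *gate* of $v$ is the nondecreasing function

$$
\varphi_v(a)=\begin{cases}a&a\ge0\\-\infty&a<0\end{cases}\quad(v\in Z),
\qquad\qquad
\varphi_v(a)=\min\{a,0\}\quad(v\in C).
$$

A *state* $(v,b)$ represents arrival at $v$ at the real *level* $b$. An *arc move* goes from $(u,a)$ to any $(v,b)$ with $b\le\varphi_u(a)+g(u,v)$. Lowering the level at the current vertex is also a move.

We require gate systems to be *regular*: every cycle of positive gain contains both a floor and a cap.

**From cars to gates.** Replace each road vertex $v$ by a floor $v'$ and a cap $v''$, joined by an arc $v'v''$ of gain $-B$. Replace each road arc $uv$ by an arc $u''v'$ of gain $B-c(uv)$. Floors and caps alternate, so this system is regular.

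The level at $v'$ is the charge before the battery constraints are applied. The floor rejects negative charge, and the cap truncates the charge at $B$. Thus

$$\alpha_a(s,t)=B+\min\{x(t''),0\},$$

where $x(t'')$ is the highest level at $t''$ reachable from $(s',a)$. Moreover $\beta_b(s,t)=B-\alpha^{\rm rev}_{B-b}(t,s)$, where $\alpha^{\rm rev}$ refers to the reversed road network [1, 2]. So it suffices to compute highest reachable levels in gate systems.

**Notation.** Vectors have entries in $\mathbb R\cup\{-\infty\}$, and $\otimes$ is the max-plus product. For $X\subseteq V$ containing no positive cycle, let $P_X[u,v]$ be the largest gain of a $u$–$v$ walk whose vertices, except possibly the last, lie in $X$. The walk with no arcs is allowed.

A *potential for $X$* is a function $p:X\to\mathbb R$ with $p(v)\ge p(u)+g(u,v)$ for all $u,v\in X$. Given a potential and a vector $e$, one run of Dijkstra's algorithm computes $e\otimes P_X$ together with optimal walks [6, 7].

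Write $u\leadsto v$ if $(u,0)$ reaches $(v,0)$. The equivalence classes of this preorder are the *components*. A set $L$ is *closed* if $u\in L$ and $u\leadsto v$ imply $v\in L$. An *ordering* is a chain of closed sets

$$\emptyset=L_0\subset L_1\subset\dots\subset V$$

whose successive differences are components.

For any $L\subseteq V$, its *free set* is

$$F(L)=(Z\cap L)\cup(C\setminus L).$$

Call $L$ *admissible* if $F(L)$ contains no positive cycle.

A vector $s$ specifies the starting states $(v,s(v))$ with $s(v)$ finite. Its *reach vector* $x$ gives the supremum of the reachable levels at each vertex.

**Lemma 5.** Let $L$ be the set of vertices $v$ such that $(v,0)$ is reachable from $s$. Then $L$ is closed and admissible, and

$$x=s'\otimes P_{F(L)},\qquad\text{where } s'(v)=\max\Big\{s(v),\ \max_{w\in C\cap L}g(w,v)\Big\}.$$

Every finite $x(v)$ is attained. In particular, $x<\infty$, $L=\{v:x(v)\ge0\}$, and

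$$x(v)\ge\varphi_u(x(u))+g(u,v)\quad\text{for all }u,v.\tag{1}$$

*Proof.* Clearly $L$ is closed. Suppose $(u,a)$ is reachable and $u\in F(L)$. If $u$ is a floor, then $(u,\max\{a,0\})$ is reachable. If $u$ is a cap, then $a<0$. In both cases $(v,a+g(u,v))$ is reachable for every arc $uv$.

A positive cycle in $F(L)$ would contain a floor of $L$ and a cap outside $L$. Starting at the floor and circling repeatedly would give unbounded levels at the cap, which is impossible. So $L$ is admissible. The first paragraph also shows that every finite entry of $s'\otimes P_{F(L)}$ is a reachable level.

Conversely, consider a sequence of moves from $s$. If it ever leaves a cap of $L$, discard everything before the last such departure, which is at level at most $0$. All remaining departures are from vertices of $F(L)$, since a floor can only be left at a nonnegative level. Gates never raise the level. Hence the final level is at most the corresponding entry of $s'\otimes P_{F(L)}$. ∎

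Every closed set $L$ arises in this way, from the vector that is $0$ on $L$ and $-\infty$ elsewhere. We write $x_L$ for its reach vector. In particular, **closed sets are admissible**.

**Duality.** For a walk $Q$ with at least one arc, let $f_Q(a)$ be the final level obtained by leaving its first vertex at level $a$, adding gains and applying the gates of its internal vertices. For $u\ne v$, we have $u\leadsto v$ exactly when $f_Q(0)\ge0$ for some $u$–$v$ walk $Q$.

The *dual* system reverses all arcs and exchanges floors with caps. It is regular, and its gates $\varphi^*$ satisfy

$$\varphi_v(a)+b\ge0\iff a+\varphi_v^*(b)\ge0.$$

Indeed, for a floor both sides say that $a\ge0$ and $a+b\ge0$, and the cap case is symmetric. Applying this at each internal vertex of a walk shows that duality reverses $\leadsto$. So $L$ is closed exactly when $V\setminus L$ is closed in the dual. The two sets have the same free set, and potentials correspond by negation.

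## 3. Computing an ordering

### 3.1 Growing a closed set

A *search* starts from a closed set $L$ and a vertex $t\notin L$. It computes the least closed set $L^*$ containing $L\cup\{t\}$. Each *step* either adds one vertex of $L^*$ to $L$, keeping $L$ admissible, or certifies that $L=L^*$.

For the analysis, put $x=x_{L^*}$. Call an arc $uv$ of gain $\gamma$ *valid* if

$$x(v)\ge\varphi_u(x(u))+\gamma\qquad\text{or}\qquad v\in C\cap L^*.$$

All arcs of $G$ are valid by (1). Section 5 will use other valid arcs.

Part (b) of the next lemma is a form of the entry–exit principle of [2]: a cycle that charges the battery eventually fills it at the cycle's peak.

**Lemma 6.** The following hold for walks and cycles of valid arcs.

(a) Let $v_0,\dots,v_j$ be a walk. Let $\ell_0\le x(v_0)$, and let $\ell_i$ be $\ell_0$ plus the gain of the first $i$ arcs. Suppose $\ell_j\ge0$, and each $v_i$ with $i<j$ is either a floor of $L^*$ or a cap with $\ell_i<0$. Then $v_j\in L^*$.

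(b) Suppose a positive cycle contains both floors and caps, and all its floors lie in $L^*$. Traverse it once from a floor, and let $w$ be a cap of largest prefix gain. Then $w\in L^*$.

*Proof.* (a) The case $j=0$ is immediate. Suppose $i<j$ and $x(v_i)\ge\ell_i$. The hypothesis on $v_i$ gives $\varphi_{v_i}(x(v_i))\ge\ell_i$. By validity, either $x(v_{i+1})\ge\ell_{i+1}$, or $v_{i+1}$ is a cap with $x(v_{i+1})\ge0$. If $i+1<j$, the second alternative implies the first, so the induction continues. If $i+1=j$, both give $v_j\in L^*$.

(b) Put $o(v)=\varphi_v(x(v))$. If a vertex $v$ of the cycle is not a cap of $L^*$, then $o(v)=x(v)\ge o(u)+\gamma$, where $u$ is its predecessor and $\gamma$ is the gain of $uv$. These inequalities cannot hold all around a positive cycle, because $o$ is finite at a floor. So the cycle contains a cap of $L^*$.

Suppose $w\notin L^*$, and let $w'$ be the last cap of $L^*$ before $w$ in cyclic order. The gain from $w'$ to $w$ is nonnegative, by the choice of $w$ and the positivity of the cycle. Since $o(w')=0$, the inequalities give $x(w)\ge0$, a contradiction. ∎

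An *escape* from $L$ is a walk of nonnegative gain from $L$ to $V\setminus L$, whose internal vertices lie in $F(L)$ and whose prefix gain at every internal cap is negative.

**Lemma 7.** If $L$ is not closed, it has an escape.

*Proof.* Among the walks $Q$ from $L$ to $V\setminus L$ with $f_Q(0)\ge0$, take one with the fewest arcs. No internal vertex outside $L$ is entered at a nonnegative level, since otherwise a proper prefix would qualify. So each such vertex is a cap entered at a negative level. No internal vertex is a cap of $L$, since it would be left at level at most $0$ and a proper suffix would qualify. Therefore no gate changes the level, and $Q$ is an escape. ∎

The search maintains a potential $p$ for $F(L)$. A step has two parts.

**Find.** If $t\notin L$, let $v=t$. Otherwise put $e(u')=\max_{u\in L}g(u,u')$ for every $u'$, and compute $e\otimes P_{F(L)}$. Note that $e\le x$ by (1).

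- If all entries outside $L$ are negative, stop. By Lemma 7, $L$ is closed, so $L=L^*$.
- Otherwise take an optimal walk for a nonnegative entry outside $L$. Let $v$ be its first vertex that lies outside $L$ and has a nonnegative running total, including the initial value of $e$. By Lemma 6(a), $v\in L^*$.

**Add.** If $v$ is a cap, add it to $L$. If $v$ is a floor, compute $d=g(v,\cdot)\otimes P_{F(L)}$.

- If $d(v)>0$, we have found a positive cycle through $v$ in $F(L)\cup\{v\}$. It contains a cap by regularity, and all its caps lie outside $L$. Add the cap given by Lemma 6(b) instead of $v$.
- If $d(v)\le0$, set $p(v)=\max\{0,\max_{u\in F(L)}(p(u)+g(u,v))\}$. For each $u\in F(L)$, replace $p(u)$ by $\max\{p(u),p(v)+d(u)\}$. Then add $v$ to $L$.

Adding a cap shrinks $F(L)$, so $p$ remains a potential. Now consider the addition of a floor. On the old arcs, both $p$ and $p(v)+d$ satisfy the potential inequalities, and hence so does their maximum. Arcs leaving $v$ are covered by $d(u)\ge g(v,u)$. Arcs entering $v$, including a loop, are covered by the choice of $p(v)$ and by $d(v)\le0$. Thus $L$ stays admissible.

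A step uses at most two runs of Dijkstra's algorithm.

### 3.2 Searching in both directions

We use the lock-step technique of Bloem, Gabow and Somenzi [8].

**Lemma 8.** Let $L\subset L'$ be closed sets and let $k=|L'\setminus L|$. Using $O(k)$ search steps in $G$ and its dual, we can refine $L\subset L'$ to a chain of closed sets in which each difference is a component or has size at most $k/2$.

*Proof.* Keep $k$ fixed. While $L\ne L'$, choose $t\in L'\setminus L$. Alternate steps of the search from $(L,t)$ and of the dual search from $(V\setminus L',t)$. If completed, these add respectively

$$X=\{v\notin L:t\leadsto v\},\qquad Y=\{v\in L':v\leadsto t\}.$$

Both sets lie in $L'\setminus L$, and $X\cap Y$ is the component of $t$.

Suppose the first search to finish has added at most $k/2$ vertices. Abandon the other search. Replace $L$ by $L\cup X$, or $L'$ by $L'\setminus Y$, as appropriate, and record the new closed set. The number of steps is proportional to the decrease in $|L'\setminus L|$.

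Otherwise $|X|,|Y|>k/2$. Finish both searches, in $O(k)$ steps, and end with

$$L\ \subseteq\ L\cup(X\setminus Y)\ \subset\ L\cup X\ \subseteq\ L'.$$

The second set is closed because it equals $(L\cup X)\cap(L'\setminus Y)$. The middle difference is a component. The first difference avoids $Y$ and the last avoids $X$, so both have size less than $k/2$. ∎

Apply this to the gate system of a road network, starting from $\emptyset\subset V$. The free sets $C$ and $Z$ contain no arcs, so the zero function is a potential for both.

After each application of Lemma 8, sweep through the new differences in order with forward searches. This takes $O(k)$ more steps and supplies a potential for every new closed set. Then recurse on the differences not known to be components.

There are $O(\log n)$ levels of recursion, with $O(n)$ steps per level, and each step costs $O(m+n\log n)$. So we obtain an ordering, with a potential $p_i$ for each $F(L_i)$, in $O(mn\log n+n^2\log^2n)$ time.

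## 4. A potential on states

Fix a closed set $L$ and put $U=V\setminus L$. Call a state *high* if it reaches $(u,0)$ for some $u\in U$, and *low* otherwise.

To *open* a gate is to replace it by the identity. To *shut* it is to replace it by the constant $-\infty$. Define two modifications of $G$:

- In $G^\uparrow$, the floors of $L$ are open and the caps of $L$ are shut.
- In $G^\downarrow$, the caps of $U$ are open and the floors of $U$ are shut.

The words high and low always refer to $G$.

**Lemma 9.**

(a) A sequence of states ending in a high state is legal in $G$ if and only if it is legal in $G^\uparrow$.

(b) A sequence of states starting in a low state is legal in $G$ if and only if it is legal in $G^\downarrow$.

(c) The state $(v,b)$ is high if and only if $b\ge y_L(v)$, where $y_L(v)=-\max_{u\in U}P_{F(L)}[v,u]$.

*Proof.* (a) Predecessors in $G$ of high states are high. By backward induction, it suffices to consider a move along one arc from $(u,a)$, with $u\in L$, to a high state $(v,b)$. Since $L$ is closed, $(u,0)$ is low, so $b>g(u,v)$. The move therefore needs a positive output from the gate of $u$. The old and new gates agree whenever either has a positive output.

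(b) Successors in $G$ of low states are low. A low state at a vertex of $U$ has negative level, and the old and new gates agree on negative levels.

(c) By (a), a state is high exactly when, in $G^\uparrow$, it can reach a nonnegative level at a vertex of $U$. Until that first happens, all levels in $U$ are negative. So we may also modify the gates of $U$ as in $G^\downarrow$. Now the gates of $F(L)$ are open and all others are shut, which gives the formula. ∎

**Proof of Theorem 1.** Compute an ordering and its potentials as in Section 3. Extend each $p_i$ to finite values on all of $V$, so that $p_i(v)\ge p_i(u)+g(u,v)$ whenever $u\in F(L_i)$. Compute $x_i=x_{L_i}$ by Lemma 5 and $y_i=y_{L_i}$ by Lemma 9(c). Each takes one run of Dijkstra's algorithm, run backward in the case of $y_i$. Store these $O(n)$ vectors.

The *rank* of $(v,b)$ is the least $i$ for which the state is low with respect to $L_i$. The thresholds $y_i(v)$ are nondecreasing in $i$ and end at $+\infty$, so binary search finds the rank in $O(\log n)$ time. Moves never increase the rank. A state of rank $i\ge1$ reaches $(u,0)$ for some, and hence every, $u$ in the component $L_i\setminus L_{i-1}$.

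For a state of rank $i$, define its *key*, compared lexicographically, by

$$
\kappa(v,b)=\begin{cases}(i,-\infty)&b\le x_i(v),\\(i,\ b-p_i(v))&b>x_i(v).\end{cases}
$$

Its *saturation* is $(v,\max\{b,x_i(v)\})$. We need three facts.

*(K1) A state reaches its saturation, and the two have the same key.* Assume $b<x_i(v)$. Then $i\ge1$, since $x_0=-\infty$. The state $(v,x_i(v))$ is reachable from $(u,0)$ for some $u\in L_i$, so its rank is at most $i$. It reaches $(v,b)$, so its rank is exactly $i$, and $u\notin L_{i-1}$. Hence $(v,b)$ reaches $(u,0)$ and then $(v,x_i(v))$.

*(K2) Arc moves never increase the key.* Consider a move from $(u,a)$ to $(v,b)$. We may assume that both states have rank $i$ and that $b>x_i(v)$. By (1), $\varphi_u(a)>\varphi_u(x_i(u))$. So $a>x_i(u)$, and $u$ is not a cap of $L_i$. Nor is $u$ a floor outside $L_i$, since then $a\ge0$ would make $(u,a)$ high for $L_i$. Thus $u\in F(L_i)$, and

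$$b-p_i(v)\le a+g(u,v)-p_i(v)\le a-p_i(u).$$

*(K3) If $(v,b)$ is saturated and $b'>b$, then $\kappa(v,b')>\kappa(v,b)$.* Either the rank increases, or both ranks equal $i$ and $b'>b\ge x_i(v)$.

To answer a query, keep a label $b(v)$ at each vertex. Initially the source has its saturated starting level and all other labels are $-\infty$. Repeatedly scan the unscanned vertex $u$ with a finite label of largest key. For each arc $uv$, compute $b=\varphi_u(b(u))+g(u,v)$. If $b>b(v)$, set $b(v)$ to the level of the saturation of $(v,b)$.

By (K1), all finite labels are reachable. By (K1) and (K2), the keys of successively scanned vertices do not increase. So if $v$ is already scanned, then $\kappa(v,b)\le\kappa(v,b(v))$, and (K3) gives $b\le b(v)$. Scanned labels therefore never change.

The final labels satisfy (1), so they dominate every reachable state and form the reach vector. Each arc is processed once, in $O(\log n)$ time. ∎

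## 5. The subcubic algorithm

In this section $G$ is any regular gate system, with $k$ vertices. Infinite entries in products are simulated by sufficiently large finite ones. By repeated squaring, each matrix $P_X$ takes $\tilde O(k^\tau)$ time.

### 5.1 Many sources, given an ordering

Let $L$ be closed and $U=V\setminus L$. The *upper minor* has vertex set $U$ and gains $g\otimes P_{Z\cap L}$. The *lower minor* has vertex set $L$ and gains $g\otimes P_{C\cap U}$. Vertices keep their types. These systems are $G^\uparrow$ and $G^\downarrow$ with the open vertices shortcut and the shut vertices removed.

Both minors are regular. Indeed, a cycle in a minor with only one type of vertex expands to a closed walk inside $Z$, inside $C$, or inside $F(L)$, and none of these sets contains a positive cycle. By Lemma 9(a) and (b), the relation $\leadsto$ of a minor is the restriction of that of $G$.

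Given a chain of closed sets, we can split at its middle member and recurse in the two minors. This produces a regular system on every difference of the chain, with the restricted relation $\leadsto$. There are $O(\log k)$ levels, and the vertex sets on each level are disjoint. So the total time is $\tilde O(k^\tau)$.

**Lemma 10.** Given an ordering, the reach vectors of $q\ge k$ starting vectors can be computed in $\tilde O(qk^{\tau-1})$ time.

*Proof.* We describe the computation for one vector $s$. All $q$ vectors are processed together, as the rows of a matrix.

Suppose $V$ is one component. The set $L$ of Lemma 5 is then $V$ if $s(v)\ge y_\emptyset(v)$ for some $v$, and $\emptyset$ otherwise. Apply the formula of that lemma.

Otherwise let $L$ be the middle member of the ordering, and let $y=y_L$.

1. Compute the reach vector $x^\uparrow$ of $s$ in $G^\uparrow$, as follows. Put $\sigma=s\otimes P_{Z\cap L}$. A recursive call on the upper minor, starting from $\sigma|_U$, gives $x^\uparrow$ on $U$. Put $o(u)=\varphi_u(x^\uparrow(u))$ on $U$ and $o=-\infty$ on $L$. Then $x^\uparrow=\max\{\sigma,\ o\otimes g\otimes P_{Z\cap L}\}$.
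2. Put $h(v)=x^\uparrow(v)$ if $x^\uparrow(v)\ge y(v)$, and $h(v)=-\infty$ otherwise.
3. Put $s^+=\max\{s,\ \varphi(h)\otimes g\}$, with gates applied coordinatewise. Obtain $s^-$ from $s^+$ by replacing every entry $s^+(v)\ge y(v)$ by $-\infty$.
4. Compute the reach vector $x^\downarrow$ of $s^-$ in $G^\downarrow$ as in step 1, using the lower minor and $P_{C\cap U}$. Return $\max\{h,x^\downarrow\}$.

By Lemma 9(a), the high states reachable from $s$ in $G$ are exactly the states $(v,b)$ with $y(v)\le b\le h(v)$. So the finite entries of $s^+$ are reachable, and those of $s^-$ are reachable and low. By Lemma 9(b), $x^\downarrow$ is the reach vector of $s^-$ in $G$. Hence all finite returned levels are reachable.

Conversely, each finite entry of $s^+$ is either high and dominated by $h$, or low and dominated by $x^\downarrow$. Thus the returned vector dominates $s$ and all successors of states dominated by $h$. It also dominates all successors of states dominated by $x^\downarrow$. So it dominates every reachable state.

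A call on $k'$ vertices costs $\tilde O(q(k')^{\tau-1})$, excluding recursion. Since $\tau\ge2$, each of the $O(\log k)$ levels costs $\tilde O(qk^{\tau-1})$. ∎

It remains to compute an ordering in subcubic time.

### 5.2 Shortcutting through peaks

Fix an admissible set $J$, called the *base*. A *$J$-walk* is a walk with at least one arc whose internal vertices lie in $F(J)$. For such a walk $Q$, let $\mu(Q)$ be the least gain of a suffix that starts at an internal cap, or $+\infty$ if there is no internal cap. If the internal floors are opened, leaving the first vertex at level $a$ gives the final level

$$\min\{a+g(Q),\ \mu(Q)\}.\tag{2}$$

Taking maxima over $J$-walks from $u$ to $v$, define

$$
\begin{aligned}
D[u,v]&=\max\{g(Q):Q\text{ has no internal cap}\},\\
R[u,v]&=\max_Q\ \min\{g(Q),\mu(Q)\},\\
A[u,v]&=\max\{g(Q):\mu(Q)\ge0\}.
\end{aligned}
$$

The matrices $A$ and $R$ are one-sided relatives of the ascending and descending shortcuts of [3].

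**Lemma 11.**

(a) The matrices $D,R,A$ can be computed in $\tilde O(k^\tau)$ time.

(b) If $Q$ is a $J$-walk from $u$ to $v$, then either $g(Q)\le D[u,v]$, or $g(Q)\le A[u,w]+R[w,v]$ for some internal cap $w$ of $Q$.

(c) Let $L^*\supseteq J$ be closed, $x=x_{L^*}$ and $o=\varphi_u(x(u))$. Then $x(v)$ is at least each of

$$o+D[u,v],\qquad\min\{o,0\}+R[u,v],\qquad\min\{o+A[u,v],\,0\}.$$

*Proof.* (a) We have $D=g\otimes P_{Z\cap J}$. Let $H$ be the system on the caps $W=C\setminus J$ with gains $D$. Since $J$ is admissible, $H$ has no positive cycle. So it is regular, and one APSP computation gives a potential $p$ for all of $H$.

We first order $H$. If $u\leadsto v$ in $H$, then $p(v)\ge p(u)$. So the sets $\{v:p(v)\ge\theta\}$ form a chain of closed sets. Form the minors on its differences. Their gains are gains of walks between vertices of equal potential, and are therefore nonpositive. In such a minor, $\leadsto$ is reachability along arcs of gain zero. Ordinary strongly connected components now refine the chain to an ordering.

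Apply Lemma 10 in $H$ to the $k$ starting vectors $D[u,W]$, obtaining a matrix $X$. By (2),

$$R=\max\{D,\ \min\{X,0\}\otimes D[W,V]\}.$$

To obtain the transpose of $A$, repeat this computation in the dual of $H$, with $D$ transposed and with the floor gate in place of $\min\{\cdot,0\}$. The ordering of the dual is given by complements. The result is correct because traversing $Q$ backward from level $0$, with its caps acting as floors, succeeds exactly when $\mu(Q)\ge0$, and then ends at level $g(Q)$.

(b) If $Q$ has an internal cap, split $Q=Q_1Q_2$ at an internal cap $w$ of largest prefix gain. Then $\mu(Q_1)\ge0$ and $\mu(Q_2)\ge g(Q_2)$.

(c) At a floor $z$ of $J$ we have $\varphi_z(x(z))=x(z)$. Applying (1) along a $J$-walk $Q$ therefore gives $x(v)\ge\min\{o+g(Q),\mu(Q)\}$. All three bounds follow. ∎

Part (b) is what makes these matrices reusable. A walk may pass through many caps, but we record only its peak. When a cap joins $L$, we simply stop using it as a peak. By part (c), the other shortcuts remain valid even if they pass through that cap.

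### 5.3 Cheap search steps

**Lemma 12.** After $\tilde O(k^\tau)$ preprocessing at a moment when $L=J$, each later search step with $|L\setminus J|\le2r$, where $r\ge1$, takes $\tilde O(rk)$ time.

*Proof.* Let $I=Z\cap(L\setminus J)$ be the set of new floors, and put $F'=I\cup(C\setminus L)$. Form a graph $\Gamma$ with the following $O(rk)$ arcs.

- For each $z\in I$ and each floor $z'$, an arc $zz'$ of gain $D[z,z']$.
- For each $z\in I$ and each cap $w$, arcs $zw$ and $wz$ of gains $A[z,w]$ and $R[w,z]$.
- For each cap $w$, one *exit arc* $wz$ of gain $R[w,z]$, where $z$ maximizes this gain among the floors outside $L$, if there are any.

Perform the step of Section 3.1 with $\Gamma$ in place of $G$, with $F'$ in place of $F(L)$, and with

$$e(v)=\max_{u\in L}R[u,v].$$

When Add tests a floor $v$, first give it the arcs it would have as a member of $I$.

We maintain a potential for $F'$ in $\Gamma$, updated as before. Initially $F'$ contains no arcs, so we start with zero. Exit arcs end outside $F'$ and do not affect the potential.

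By Lemma 11(c), all arcs of $\Gamma$ are valid and $e\le x$. A cycle of floors in $\Gamma$ expands to a closed walk of floors in $G$, so any positive cycle found by Add contains a cap. Lemma 6 therefore applies as before, and every added vertex lies in $L^*$. Two things remain to be checked. For both, note that $F(L)\setminus I\subseteq F(J)$.

*$L$ stays admissible.* Suppose Add accepts a floor $v$, but $F(L)\cup\{v\}$ contains a positive cycle of $G$. This cycle meets $I\cup\{v\}$, since $J$ is admissible. Cut it at those vertices. The pieces are $J$-walks whose internal caps lie outside $L$. By Lemma 11(b), each piece can be replaced by one or two arcs of $\Gamma$ with at least the same gain. This gives a positive closed walk of $\Gamma$ in $F'\cup\{v\}$, contradicting the potential that Add constructs.

*Find stops only if $L$ is closed.* Suppose $L$ is not closed. Take an escape and cut it at its internal vertices in $I$. The pieces are again $J$-walks whose internal caps lie outside $L$.

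Let the first piece $Q_1$ end at $v_0$. Its internal caps have negative prefix gains, so $\mu(Q_1)\ge g(Q_1)$ and hence $e(v_0)\ge g(Q_1)$. Each later piece starts in $I$ and can be replaced in $\Gamma$, with no loss of gain, as follows.

- If it ends in $I$, use Lemma 11(b).
- If it ends at a floor outside $L$, use Lemma 11(b). If the replacement passes through a cap $w$, finish with the exit arc of $w$.
- If it ends at a cap, it is the last piece. The escape has nonnegative gain and negative prefix gains at internal caps, so this piece has $\mu\ge0$. Use one arc with gain from $A$.

We obtain a walk of $\Gamma$ from $v_0$ to a vertex outside $L$, with all vertices but the last in $F'$. Its gain plus $e(v_0)$ is nonnegative. So Find does not stop.

For the running time, keep for each cap $w$ a balanced search tree of the values $R[w,z]$, $z\in Z\setminus L$. Adding a vertex to $L$ updates these trees and $e$ in $\tilde O(k)$ time. Building $\Gamma$ and running Dijkstra's algorithm take $\tilde O(rk)$ time. ∎

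**Proof of Theorem 2.** Put $r=\lceil k^{(\tau-1)/2}\rceil$. Apply Lemma 8 to $\emptyset\subset V$, using one copy of the structure of Lemma 12 for $G$ and another for its dual. Each copy starts with an empty base. We rebuild a copy, setting $J$ to its current set $L$, at two kinds of moments:

1. before a search, if $|L\setminus J|\ge r$;
2. after every $r$ steps of a single search.

This ensures $|L\setminus J|\le2r$. An abandoned search is undone, using a log of changes, back to the moment just before its first step. Undoing costs no more than the search did.

Rebuilds of the first kind are never undone, and between two of them the copy's closed set permanently gains at least $r$ vertices. So there are $O(k/r)$ of them. There are $O(k)$ steps in total, so there are also $O(k/r)$ rebuilds of the second kind. The total time is

$$\tilde O\Big(k\cdot rk+\frac kr\cdot k^\tau\Big)=\tilde O\big(k^{(3+\tau)/2}\big).$$

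Next form the minors on the differences of the resulting chain, in $\tilde O(k^\tau)$ time. Recursively order those not known to be components, each of which has at most $k/2$ vertices. Minors preserve $\leadsto$, so their orderings concatenate to an ordering of $G$. There are $O(\log k)$ levels with disjoint vertex sets on each, so the total time is still $\tilde O(k^{(3+\tau)/2})$.

For the gate system of a road network, $k=2n$. Lemma 10 then handles all $n$ sources in a further $\tilde O(n^\tau)$ time. ∎

## 6. Minimum-cost plans

**Proof of Corollary 3.** We use the reduction of [1, Section 3]. Form a graph on the $2n$ vertices $u^a$, where $a\in\{0,B\}$. The arc from $u^a$ to $v^b$ has length $0$ if $\alpha_a(u,v)\ge b$. Otherwise its length is

$$\min_w\ \pi(w)\cdot\max\{0,\ \beta_b(w,v)-\alpha_a(u,w)\},$$

where $w$ ranges over the stations for which both quantities are finite. It is shown in [1] that:

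- $\rho(s,t)$ is the distance from $s^0$ to $t^0$;
- allowing at most $\Delta\ge1$ stops corresponds to allowing at most $\Delta$ arcs;
- all the lengths can be computed with one min-plus product.

Shortest paths need fewer than $2n$ arcs, so $O(\log n)$ more products suffice in either case. Theorems 1 and 2 now give the all-pairs bounds.

For one source, we avoid the product by using a graph of charge levels, in the spirit of [9]. For each station $w$, sort the $O(n)$ finite values $\alpha_a(u,w)$ and $\beta_b(w,v)$, and make a node for each. Moving to the next larger value costs $\pi(w)$ times the difference, and moving to the next smaller value is free.

Add free arcs from $u^a$ to the node $\alpha_a(u,w)$, and from the node $\beta_b(w,v)$ to $v^b$. Keep the free arcs from $u^a$ to $v^b$ with $\alpha_a(u,v)\ge b$. This graph has $O(n^2)$ arcs and the same distances between the vertices $u^a$. Building and searching it takes $O(n^2\log n)$ time after Theorem 1. ∎

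**Proof of Theorem 4.** Let the clique instance have vertices $1,\dots,N$ and symmetric integer weights $w$. By shifting, assume the weights are nonnegative. Give non-edges and pairs $(i,i)$ a weight larger than ten times every edge weight. Let $W$ be the largest weight, and put

$$M=4W+1,\qquad B=3NM+W.$$

The road network has the following arcs, with all indices ranging over $1,\dots,N$:

$$
\begin{aligned}
&S_{ij}\xrightarrow{(N+i)M}P_j\xrightarrow{w(j,a)}Q_a\xrightarrow{(2N-i')M}X_{i'a},\\
&X_{i'a}\xrightarrow{2i'M+w(i',a)}H_a\xrightarrow{2(N-k')M+w(k',a)}Y_{k'a},\\
&Y_{k'a}\xrightarrow{(N+k')M}P'_a\xrightarrow{w(l,a)}Q'_l\xrightarrow{(2N-k)M}T_{kl}.
\end{aligned}
$$

The vertices of types $S,X,H,Y$ are stations of price 1, and there are no other stations. There are $O(N^2)$ vertices and $8N^2$ arcs.

Cut a path from $S_{ij}$ to $T_{kl}$ at its stations. Since costs are nonnegative, the path is feasible exactly when every piece uses at most $B$ energy. Its cheapest plan then costs its total energy.

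The path is determined by $a,i',k'$. Its first piece is feasible exactly when $i'\ge i$, and its last piece exactly when $k'\le k$. The two middle pieces are always feasible. The total energy is

$$(8N+i+i'-k'-k)M+w(j,a)+w(i',a)+w(k',a)+w(l,a).$$

Since $M>4W$, an optimal path has $i'=i$ and $k'=k$. Hence

$$\rho(S_{ij},T_{kl})=(8N+2i-2k)M+\min_a\big(w(i,a)+w(j,a)+w(k,a)+w(l,a)\big).$$

Subtract the first term, add the six weights among $i,j,k,l$, and minimize over the $N^4$ quadruples. This gives the minimum weight of a 5-clique, or shows that none exists. ∎

An $\tilde O(mn)$ algorithm for all-pairs $\rho$ would therefore solve minimum-weight 5-clique in $\tilde O(N^4)$ time. The recent speedups in [4] save only a small fraction of one factor of $N$ over $N^5$.

Theorem 4 also applies to unweighted cliques. The combinatorial clique hypothesis says that no combinatorial algorithm (informally, one that avoids fast matrix multiplication) detects a 5-clique in $O(N^{5-\varepsilon})$ time. Under it, combinatorial algorithms for all-pairs $\rho$ need $n^{2.5-o(1)}$ time even when $m=O(n)$. On the same graphs, Theorem 1 computes all-pairs $\alpha$ and $\beta$ combinatorially in $\tilde O(n^2)$ time.

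## 7. An open problem

If $\tau$ is the exponent of APSP, the exponent of all-pairs electric car routing now lies between $\tau$ and $(3+\tau)/2$. By Lemma 10, the whole gap comes from computing the ordering. Can an ordering be computed in $\tilde O(n^\tau)$ time?

## References

1. D. Dorfman, H. Kaplan, R. E. Tarjan, M. Thorup and U. Zwick. Minimum-cost paths for electric cars. SOSA 2024. arXiv:2403.16936.
2. D. Dorfman, H. Kaplan, R. E. Tarjan and U. Zwick. Optimal energetic paths for electric cars. ESA 2023.
3. D. Dorfman, H. Kaplan, R. E. Tarjan, M. Thorup and U. Zwick. Faster all-pairs optimal electric car routing. ICALP 2025. arXiv:2505.00728.
4. J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
5. I. Barouch Essayag and A. L. Zabokritskiy. Faster deterministic all-pairs shortest paths with real edge weights. arXiv:2611.17215, 2026.
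6. D. B. Johnson. Efficient algorithms for shortest paths in sparse networks. *J. ACM* 24, 1977.
7. M. L. Fredman and R. E. Tarjan. Fibonacci heaps and their uses in improved network optimization algorithms. *J. ACM* 34, 1987.
8. R. Bloem, H. N. Gabow and F. Somenzi. An algorithm for strongly connected component analysis in $n\log n$ symbolic steps. *Formal Methods in System Design* 28, 2006.
9. S. Khuller, A. Malekian and J. Mestre. To fill or not to fill: the gas station problem. *ACM Trans. Algorithms* 7, 2011.
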